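\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\h}{\lie{h}}
\newcommand{\n}{\lie{n}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Ricci-flat metrics from abelian ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Ricci-flat pseudo-Riemannian metrics on nilpotent Lie algebras by making an abelian ideal isotropic. In low dimensions, this reduces the problem to a short calculation with triangular matrices of order at most four.

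It follows that every real nilpotent Lie algebra of dimension at most $9$ has a Ricci-flat metric. This contains two theorems of Conti, with a proof that needs neither a classification nor a computer.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C25; \emph{Secondary} 17B30 22E25 53C50}
\footnotetext{\emph{Keywords}: Ricci-flat metric, pseudo-Riemannian metric, nilpotent Lie algebra, abelian ideal.}
\renewcommand{\thefootnote}{\arabic{footnote}}

A homogeneous Riemannian manifold with vanishing Ricci tensor is flat \cite{AK}. In indefinite signature this is no longer true, and nilpotent Lie groups provide many counterexamples. Conti, del Barco and Rossi \cite{CdBR} asked whether every nilpotent Lie group carries a left-invariant Ricci-flat metric. We work throughout with real Lie algebras; a \emph{metric} is a nondegenerate symmetric bilinear form, and its Ricci tensor is that of the corresponding left-invariant metric.

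The answer is known to be positive for almost abelian nilpotent Lie algebras \cite{XY}, and for the two-step nilpotent Lie algebras defined by graphs \cite{CdBR} or quivers \cite{Mizoguchi}. Dimension $\leq 6$ is settled in \cite{CdBR}, as is dimension $7$ in the presence of a \emph{nice basis}, meaning a basis $\{e_i\}$ for which each $[e_i,e_j]$ is a multiple of a basis vector and each contraction of $de^j$ with $e_i$ is a multiple of a dual basis vector. The strongest low-dimensional results that we know of are the following, due to Conti \cite{Conti}.

\begin{theoremA}
Ricci-flat metrics exist on all nilpotent Lie algebras of dimension at most $7$.
\end{theoremA}
\begin{theoremB}
Ricci-flat metrics exist on all nilpotent Lie algebras of dimension at most $9$ that have a nice basis.
\end{theoremB}

The proof in \cite{Conti} runs through the classifications of \cite{Gong} and \cite{CRnice}, which contain $6882$ entries in dimension $9$ alone. For each entry a computer program looks for a suitable grading or filtration, and the entries left over are given individual metrics. In this paper we deduce both theorems from a stronger statement, proved by hand.

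\begin{theoremC}
Every nilpotent Lie algebra of dimension $n\leq 9$ has a Ricci-flat metric of signature $(\lceil n/2\rceil,\lfloor n/2\rfloor)$.
\end{theoremC}

We start from an abelian ideal $J$ of largest dimension in the Lie algebra $\g$. With one exception, its codimension $m$ satisfies $m\leq 4$ and $m\leq\dim J$. We then take a metric for which $J^\perp$ is an $m$-dimensional ideal contained in $J$. The Ricci tensor only sees the Lie algebra $\g/J$ and its action on $J^\perp$, so most structure constants drop out, and a single scalar equation remains to be solved (Theorem~\ref{thm:codim4}). The exception is $\dim\g=9$, $\dim J=4$. There the Jacobi identity leaves two possibilities for the action on $J$, and one formula gives a metric for both (Theorem~\ref{thm:nine}). Apart from basic facts on nilpotent Lie algebras, the only result we quote is the usual formula for the Ricci tensor.

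Some of the ingredients have appeared before. The observation that triangular operators are isotropic for an antidiagonal metric is taken from \cite{Conti}; see also \cite{CdBR,Hervik} for related uses of null bases. In the constructions with gradings and filtrations of \cite{Conti}, the two terms of the Ricci formula vanish separately. We allow them to cancel along one null direction, as happens for the Lorentzian metrics in \cite{BT}. Lemma~\ref{lemma:centralizer} is classical; for more on large abelian ideals, see \cite{BC}.

\section{Abelian ideals and the Ricci-flat condition}
In this section we compute the Ricci tensor of a metric adapted to an abelian ideal, and recall why large abelian ideals exist.

Let $\g$ be a nilpotent Lie algebra with a metric $g$, and let $\{e_\alpha\}$, $\{e'_\alpha\}$ be bases with $g(e_\alpha,e'_\beta)=\delta_{\alpha\beta}$. The formula $\ric(x,x)=\frac12 g(dx^\flat,dx^\flat)-\frac12 g(\ad x,\ad x)$ of \cite{CReinstein} reads
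\begin{equation}\label{eqn:ricci}
\ric(x,x)=\frac14\sum_{\alpha,\beta}g(x,[e_\alpha,e_\beta])\,g(x,[e'_\alpha,e'_\beta])-\frac12\sum_\alpha g([x,e_\alpha],[x,e'_\alpha]).
\end{equation}
We call a basis $u_1,\dotsc,u_m,\ v_1,\dotsc,v_m,\ w_1,\dotsc,w_r$ of $\g$ \emph{adapted} if
\begin{itemize}
\item $I=\Span{v_1,\dotsc,v_m}$ is an abelian ideal;
\item the $w_k$ commute with each other, and $[\g,w_k]\subset I+\Span{w_1,\dotsc,w_{k-1}}$.
\end{itemize}
Write $\hat k=r+1-k$. The \emph{associated metric} is defined by
\[g(u_i,v_i)=1,\qquad g(w_k,w_{\hat k})=1,\]
all other pairs of basis vectors being orthogonal. Its signature is $(\lceil n/2\rceil,\lfloor n/2\rfloor)$, where $n=\dim\g$, and $I^\perp=I+\Span{w_1,\dotsc,w_r}$.

\begin{lemma}\label{lemma:ricci}
The metric associated to an adapted basis satisfies
\begin{equation}\label{eqn:adapted}
\begin{split}
\ric(x,x)={}&-\frac12\sum_{i,j}g(x,[u_i,v_j])\,g(x,[u_j,v_i])-\sum_i g([x,u_i],[x,v_i])\\
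&+\sum_{i,k}g(x,[w_k,u_i])\,g(x,[w_{\hat k},v_i]).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{eqn:ricci} with $u_i'=v_i$, $v_i'=u_i$ and $w_k'=w_{\hat k}$. In the first sum, pairs of type $(u,u)$, $(v,v)$ and $(w,w)$ contribute nothing, because $[v_i,v_j]=0=[w_k,w_l]$. Pairs of type $(u,v)$ and $(v,u)$ give the first term of \eqref{eqn:adapted}, and the four remaining types each give a quarter of the last term.

In the second sum, the $u_i$ and $v_i$ give the middle term of \eqref{eqn:adapted}. The $w_k$ contribute nothing, since $I+\Span{w_l\mid l<k}$ is orthogonal to $I+\Span{w_l\mid l<\hat k}$.
\end{proof}

We denote by $\n_m$ the Lie algebra of strictly upper triangular matrices of order $m$, acting on a space with basis $v_1,\dotsc,v_m$. The entries of $x\in\n_m$ are written $x_{ij}$, and $E_{ij}$ is the elementary matrix that maps $v_j$ to $v_i$. By Engel's theorem, a Lie algebra acting by nilpotent endomorphisms on an $m$-dimensional space acts through $\n_m$ in a suitable basis.

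\begin{lemma}\label{lemma:centralizer}
A maximal abelian ideal $J$ of a nilpotent Lie algebra $\g$ equals its own centralizer. Hence the action on $J$ embeds $\g/J$ in $\n_N$, where $N=\dim J$.
\end{lemma}
\begin{proof}
The centralizer $C$ of $J$ is an ideal containing $J$. If $C\neq J$, Engel's theorem gives $x\in C\setminus J$ with $[\g,x]\subset J$, and $J+\R x$ is a larger abelian ideal.
\end{proof}

\section{Metrics from representations}
In this section we treat Lie algebras with an abelian ideal of small codimension. When $I^\perp$ is abelian, the last term of \eqref{eqn:adapted} vanishes, and the other two only involve the Lie algebra $\g/I^\perp$ and its representation $I$. This leads to the following problem.

Let $\h$ be a Lie algebra with a representation $V$ of the same dimension $m$. Bases $u_1,\dotsc,u_m$ of $\h$ and $v_1,\dotsc,v_m$ of $V$ determine a pairing $\langle u_i,v_j\rangle=\delta_{ij}$ and two quadratic forms on $\h$,
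\[Q(x)=\sum_{i,j}\langle x,u_iv_j\rangle\langle x,u_jv_i\rangle,\qquad B(x)=\sum_i\langle[x,u_i],xv_i\rangle.\]
We look for bases such that $Q+2B=0$.

\begin{proposition}\label{prop:pairing}
If $\h$ is nilpotent, acts on $V$ by nilpotent endomorphisms, and $m\leq4$, then there are bases such that $Q+2B=0$.
\end{proposition}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial.

Suppose first that the action is not faithful. Its kernel is a nonzero ideal, so it contains a central element $u_m\neq0$. Choose a hyperplane $V'\subset V$ containing $\h V$, and a vector $v_m\notin V'$. Complete $u_m$ and $v_m$ to bases by applying the inductive hypothesis to the action of $\h/\R u_m$ on $V'$, and lifting the basis of $\h/\R u_m$ to $\h$. All terms of $Q$ and $B$ involving the index $m$ vanish. Since $\langle u_m,V'\rangle=0$, the others add up to the corresponding forms of $\h/\R u_m$. Thus $Q+2B=0$.

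We may therefore assume that $\h\subset\n_m$, which forces $m=3$ or $m=4$. We claim that the basis $v_1,\dotsc,v_m$ can be chosen so that $\h\subset \n_m$ and one of the following holds:
\begin{enumerate}
\item[(a)] $\h$ contains $E_{1,m-1}$ and $E_{1m}$;
\item[(b)] $m=4$, and $\h$ contains $E_{14}$ and elements $p,q$ with $p_{23}=1$, $q_{23}=0$, $(q_{12},q_{34})\neq(0,0)$.
\end{enumerate}
If $m=3$, then $\h=\n_3$ and (a) holds. If $m=4$, consider $\lie k=\{x\in\n_4\mid x_{23}=0\}$, the five-dimensional Heisenberg algebra with center $\R E_{14}$. A subalgebra of $\lie k$ that does not contain $E_{14}$ is abelian, and maps injectively to an isotropic subspace of the symplectic space $\lie k/\R E_{14}$; so its dimension is at most two. As $\dim(\h\cap\lie k)\geq3$, we have $E_{14}\in\h$.

If $\h\subset\lie k$, then $\h$ contains a nonzero element of $\Span{E_{12},E_{13}}$, by dimension. Changing the basis of $\Span{v_2,v_3}$ preserves $\lie k$ and $E_{14}$, and we can turn this element into $E_{13}$, obtaining (a). If $\h\not\subset\lie k$, there is an element $p$ as in (b). Then either $q$ exists as well, or $\h\cap\lie k=\Span{E_{13},E_{14},E_{24}}$ and (a) holds. This proves the claim.

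It remains to choose the $u_i$. Write $\xi=\langle x,v_1\rangle$ for the coefficient of $u_1$ in $x$. Since $\h v_1=0$, the terms of $Q$ and $B$ involving the index $1$ always vanish.

\smallskip
\emph{Case} (a). For $x\in\h$ we have
\[[x,E_{1m}]=0,\qquad[x,E_{1,m-1}]=-x_{m-1,m}E_{1m},\]
so $W=\Span{E_{1,m-1},E_{1m}}$ is an ideal. The quotient $\h/W$ is nilpotent of dimension at most two, hence $[\h,\h]\subset W$. Choose a basis $u_1,\dotsc,u_{m-2}$ of a complement of $W$, with $(u_2)_{34}=0$ if $m=4$, and scale $u_1$ so that $b=(u_1)_{m-1,m}\neq\pm1$. For $c\neq0$, complete the basis with
\[u_{m-1}=E_{1m},\qquad u_m=E_{1m}+cE_{1,m-1}.\]
Then $x_{m-1,m}=b\xi$, and
\[u_{m-1}v_{m-1}=0,\qquad u_{m-1}v_m=v_1,\qquad u_mv_{m-1}=cv_1,\qquad u_mv_m=v_1.\]
If $m=4$, we also have $u_3v_2=u_4v_2=0$ and $u_2v_2=av_1$ for some $a\in\R$; if $m=3$, put $a=0$. It follows that
\[Q(x)=(a^2+1+2c)\,\xi^2.\]
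The terms of $B$ with $i<m$ vanish, because $W$ pairs trivially with $v_1,\dotsc,v_{m-2}$. Hence
\[B(x)=-c\,x_{m-1,m}\langle u_{m-1},xv_m\rangle=-cb^2\xi^2.\]
So $Q+2B=0$ for $c=(a^2+1)/(2b^2-2)$, which is nonzero.

\smallskip
\emph{Case} (b). For nonzero $s,t\in\R$, set
\[u_1=tp,\qquad u_2=[q,p],\qquad u_3=q,\qquad u_4=sE_{14}.\]
This is a basis of $\h$, since $u_2\equiv q_{12}E_{13}-q_{34}E_{24}$ modulo $\R E_{14}$. As $u_2,u_3\in\lie k$, we have $u_iv_j=(u_i)_{1j}v_1$ for $i,j\in\{2,3\}$. Moreover $u_4v_2=u_4v_3=0$ and $u_4v_4=sv_1$. Therefore
\[Q(x)=(s^2+\kappa)\,\xi^2,\qquad \kappa=\sum_{i,j\in\{2,3\}}(u_i)_{1j}(u_j)_{1i},\]
and $\kappa$ does not depend on $s$ or $t$. In $B$, the term $i=4$ vanishes because $u_4$ is central, and the term $i=2$ vanishes because $[x,u_2]\in\R u_4$ and $xv_2\in\R v_1$. Finally, $x\in t\xi p+\lie k$ gives
\[[x,u_3]\in-t\xi u_2+\R u_4,\qquad xv_3\in t\xi v_2+\R v_1,\]
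so $B(x)=-t^2\xi^2$. It suffices to take $s$ large and $2t^2=s^2+\kappa$.
\end{proof}

\begin{theorem}\label{thm:codim4}
Let $\g$ be a nilpotent Lie algebra with an abelian ideal $J$ of codimension $m$, where $m\leq4$ and $m\leq\dim J$. Then $\g$ has an adapted basis whose associated metric is Ricci-flat.
\end{theorem}
\begin{proof}
Take a basis of $J$ in which $\g$ acts by strictly upper triangular matrices. Let $I$ be the span of its first $m$ vectors, and call the others $w_1,\dotsc,w_r$, in order. Proposition~\ref{prop:pairing}, applied to $\h=\g/J$ and $V=I$, gives a basis $v_1,\dotsc,v_m$ of $I$ and a basis of $\g/J$, which we lift to $u_1,\dotsc,u_m\in\g$. The resulting basis of $\g$ is adapted. Writing $\bar x$ for the class of $x$ in $\g/J$, we have $g(x,v)=\langle\bar x,v\rangle$ for all $v\in I$. The last term of \eqref{eqn:adapted} vanishes because $J$ is abelian, so
\[\ric(x,x)=-\tfrac12Q(\bar x)-B(\bar x)=0.\qedhere\]
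\end{proof}

\begin{example}
Consider the Lie algebras
\[0,0,-e^{12},e^{13},e^{14}+\lambda e^{23},e^{25}+e^{34},\]
where we list $de^1,\dotsc,de^6$, with $de^k(x,y)=-e^k([x,y])$. For $\lambda=0,1$ these are two of the Lie algebras to which the filtration method of \cite{Conti} does not apply. The vectors $v_1=e_6$, $v_2=-e_5$, $v_3=e_4$ span an abelian ideal, on which $e_1,e_2,e_3$ act as $E_{23},E_{12},-E_{13}$. Case (a) with $b=2$ and $c=\frac16$ gives $u_1=2e_1$, $u_2=-e_3$, $u_3=\frac16e_2-e_3$. Writing $\alpha\odot\beta=\alpha\otimes\beta+\beta\otimes\alpha$, we find that
\[\tfrac12\,e^1\odot e^6+(6e^2+e^3)\odot e^5+6\,e^2\odot e^4\]
is Ricci-flat for every $\lambda$.
\end{example}

\section{Metrics in dimension nine}\label{sec:nine}
In this section $\g$ is a nilpotent Lie algebra of dimension $9$ in which the largest dimension of an abelian ideal is $4$. Fix such an ideal $I$. By Lemma~\ref{lemma:centralizer}, a suitable basis $v_1,\dotsc,v_4$ of $I$ identifies $\h=\g/I$ with a subalgebra of codimension one in $\n_4$. We put $I_k=\Span{v_1,\dotsc,v_k}$, and for $x\in\g$ we write $x_{ij}$ for the entries of its image in $\n_4$.

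A subalgebra of codimension one in a nilpotent Lie algebra is an ideal, and so contains the derived algebra. Thus $\h$ contains $E_{14},E_{24},E_{13}$; let $w,y,z\in\g$ be any lifts of these three matrices, in this order. Their mutual brackets lie in $I$, and
\[[w,I]=[z,I]=I_1,\qquad[y,I]\subset I_2.\]
For every $x\in\g$, matrix multiplication gives
\[[x,w]\in I,\qquad[x,y]\in x_{12}w+I,\qquad[x,z]\in-x_{34}w+I.\]
Since $\ad x$ is a derivation, we obtain
\begin{align}
[x,[w,z]]&\equiv0&&\pmod{I_1},\label{eqn:wz}\\
[x,[w,y]]&\equiv[[x,w],y]&&\pmod{I_1},\label{eqn:wy}\\
[x,[y,z]]&\equiv x_{12}[w,z]+x_{34}[w,y]&&\pmod{I_2}.\label{eqn:yz}
\end{align}

\begin{lemma}\label{lemma:two}
Either $\h=\{x\in\n_4\mid x_{23}=0\}$ or $\h=\{x\in\n_4\mid x_{34}=0\}$.
\end{lemma}
\begin{proof}
Otherwise there is $x\in\g$ with $x_{23}x_{34}\neq0$. For $v\in I$ and $k=1,2$, the condition $[x,v]\in I_k$ then implies $v\in I_{k+1}$. So \eqref{eqn:wz} gives $[w,z]\in I_2$, and \eqref{eqn:wy} gives $[w,y]\in I_3$, say
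\[[w,y]=a_1v_1+a_2v_2+a_3v_3.\]
Comparing coefficients of $v_3$ in \eqref{eqn:yz}, we find $[y,z]\in a_3v_4+I_3$. The Jacobi identity now yields
\[0=[z,[w,y]]+[w,[y,z]]+[y,[z,w]]=a_3v_1+a_3v_1+0,\]
so $a_3=0$. Replacing the lifts $w,y$ with $w+a_2v_4$, $y-a_1v_4$, we can assume that $[w,y]=0$.

Now \eqref{eqn:wy} shows that $[[\g,w],y]\subset I_1$. Since $[y,v_4]=v_2$ and $[y,I_3]=0$, this means that $[\g,w]\subset I_3$. Hence $I_3+\R w$ is an abelian ideal, and it is maximal because its dimension is $4$. It commutes with $y$ and does not contain $y$, contradicting Lemma~\ref{lemma:centralizer}.
\end{proof}

\begin{theorem}\label{thm:nine}
The Lie algebra $\g$ has an adapted basis whose associated metric is Ricci-flat.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:two}, $\h$ is spanned by $E_{12},E_{13},E_{14},E_{24}$ and one more matrix $E$, equal to $E_{34}$ or $E_{23}$. In both cases $[\h,\h]\subset\Span{E_{13},E_{14}}$.

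Write $[w,z]=\sum_k c_kv_k$. Taking $x=y$ in \eqref{eqn:wz} gives $c_4=0$. If $E=E_{23}$, taking a lift of $E$ for $x$ also gives $c_3=0$. Therefore the matrix
\[M=E_{12}+c_1E_{14}+c_2E_{24}+c_3E_{34}\]
belongs to $\h$, and $Mv_4=[w,z]$. Let $u_1$ and $u_3$ be lifts of $E$ and $M$ respectively, and put $u_2=y$, $u_4=z$, $w_1=w$. Together with $v_1,\dotsc,v_4$, these vectors form an adapted basis with $m=4$, $r=1$. We evaluate the three terms of \eqref{eqn:adapted}.

The brackets $[u_i,v_1]$, $[u_2,v_2]$, $[u_2,v_3]$, $[u_3,v_3]$, $[u_4,v_2]$, $[u_4,v_4]$ are zero, so only the pairs $(i,j)=(3,4),(4,3)$ contribute to the first term. As $[u_3,v_4]=[w,z]$ and $[u_4,v_3]=v_1$, this term equals
\[-g(x,[w,z])\,g(x,v_1).\]
The second term vanishes, because $[\g,\g]\subset\Span{u_4,w}+I$ is orthogonal to $I_3\supset[\g,I]$. Since $[w,I_3]=0$ and $[w,v_4]=v_1$, the third term equals $g(x,[w,z])\,g(x,v_1)$. The sum is zero.
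\end{proof}

\section{Proofs of Theorems A, B and C}
Let $\g$ be a nilpotent Lie algebra of dimension $n\leq9$, and let $J$ be an abelian ideal of largest dimension $N$. By Lemma~\ref{lemma:centralizer}, its codimension $m=n-N$ satisfies $m\leq N(N-1)/2$.

If $N\leq3$, this inequality gives $m\leq N\leq 3$. If $N\geq5$, or if $N=4$ and $n\leq8$, then $m\leq4\leq N$. In all these cases Theorem~\ref{thm:codim4} applies. The remaining case, $N=4$ and $n=9$, is Theorem~\ref{thm:nine}. The Ricci-flat metric so obtained is associated to an adapted basis, and thus has signature $(\lceil n/2\rceil,\lfloor n/2\rfloor)$. This proves Theorem~C, of which Theorems~A and~B are special cases.\qed

\begin{thebibliography}{99}
\bibitem{AK} D.~V. Alekseevskii and B.~N. Kimel'fel'd, \emph{Structure of homogeneous Riemann spaces with zero Ricci curvature}, Funct. Anal. Appl. \textbf{9} (1975), 97--102.
\bibitem{BT} M. Boucetta and O. Tibssirte, \emph{On Einstein Lorentzian nilpotent Lie groups}, arXiv:1910.12907.
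\bibitem{BC} D. Burde and M. Ceballos, \emph{Abelian ideals of maximal dimension for solvable Lie algebras}, arXiv:0911.2995.
\bibitem{Conti} D. Conti, \emph{The Ricci-flatness that lurks in weight}, arXiv:2403.00697.
\bibitem{CdBR} D. Conti, V. del Barco and F.~A. Rossi, \emph{Diagram involutions and homogeneous Ricci-flat metrics}, Manuscripta Math. \textbf{165} (2021), 381--413.
\bibitem{CRnice} D. Conti and F.~A. Rossi, \emph{Construction of nice nilpotent Lie groups}, J. Algebra \textbf{525} (2019), 311--340.
\bibitem{CReinstein} D. Conti and F.~A. Rossi, \emph{Einstein nilpotent Lie groups}, J. Pure Appl. Algebra \textbf{223} (2019), 976--997.
\bibitem{Gong} M.-P. Gong, \emph{Classification of nilpotent Lie algebras of dimension $7$ (over algebraically closed fields and $\R$)}, Ph.D. thesis, University of Waterloo, 1998.
\bibitem{Hervik} S. Hervik, \emph{Left-invariant pseudo-Riemannian metrics on Lie groups: the null cone}, arXiv:2402.03536.
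\bibitem{Mizoguchi} F. Mizoguchi, \emph{Two-step nilpotent Lie algebras obtained by quivers and geometric structures}, arXiv:2610.25883.
\bibitem{XY} Y. Xiang and Z. Yan, \emph{Existence of left invariant Ricci flat metrics on nilpotent Lie groups}, Arch. Math. \textbf{117} (2021).
\end{thebibliography}

\end{document}
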